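\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FT}{\mathcal{FT}}
\begin{document}

\centerline{\huge\bf Tortile Deformations and}
\smallskip
\centerline{\huge\bf Vassiliev Invariants by a Single Cut}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\medskip

\section{Introduction}

The aim of this note is to give a short and complete proof of Yetter's
theorem \cite[Theorem 5.1]{Y} that an $n^{th}$ order tortile deformation of a
rigid symmetric category yields Vassiliev invariants of type $\leq n$. We
slide the degeneracies of a singular link to the floor and cut once, just
above them. What lies below the cut is a tensor product with one factor for
each degeneracy, and every factor is divisible by the deformation parameter.

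Results of this kind go back to Birman and Lin \cite{BL}; see also Bar-Natan
\cite{BN} and the textbook \cite{CDM}. The idea that each degeneracy costs one
power of the parameter comes from this work. It underlies every proof known to
us, including the present one. The proofs differ in how they show that the
powers contributed by separate degeneracies multiply.

The $R$-matrix argument does this by slicing a diagram of the whole link into
crossings, cups and caps. Yetter uses such a slicing too, having first
extended his functor to a category of singular tangles. The most economical
alternative we know rests on the theorem of Kassel and Turaev \cite{KT} that
the Vassiliev filtration of the linearized tangle category consists of the
powers of an ideal (compare Habiro and Massuyeau
\cite[Proposition 10.1]{HM}). One can also regard the degeneracies as coupons,
at the price of quoting the extension of the functor to ribbon graphs
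\cite{RT}.

The proof below needs no diagram of the link, no generators for the tangle
category, no enlargement of that category and no comparison of filtrations.
Its topological input is that arcs in a 3-manifold can be made to miss one
another. The closest earlier statement is Habiro's observation
\cite[\S 9.7.2]{H} that the $m^{th}$ power of the Kassel--Turaev ideal is
generated by the $m^{th}$ tensor power of the difference of the two crossings.
Our equation (\ref{cut}) is a one-sided form of this, and the idea of placing
the degeneracies side by side should be credited there. What we offer is a
direct derivation which bypasses the ideals. The earlier proofs are already
short, and the gain is one of economy, not a new mechanism.

The next two sections only fix definitions. The whole proof is in Section 4.

\section{Framed Tangles and Tortile Deformations}

Let $\FT$ be the category of framed oriented tangles in the cube $[0,1]^3$, up
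to isotopy rel boundary. The source of a tangle lies on the bottom face, which
we call the {\em floor}, and the target on the top face. Composition is
stacking, and $\otimes$ is juxtaposition. The unit object is $\emptyset$, and
its endomorphisms are the framed links. Write $c$ for the positive crossing of
two positively oriented strands, $t$ for one such strand with a positive full
twist, and $\eta_W:\emptyset\to W^*\otimes W$ for the nested cups on an
object $W$.

The invariants in question are defined by the following consequence of Shum's
coherence theorem \cite{Shum}. It is the only result we quote.

\begin{thm}
An object $X$ of a tortile (ribbon) category $\mathcal D$, with braiding
$\sigma$ and twist $\theta$, determines a strong monoidal functor
$V_X:\FT\to\mathcal D$ preserving the tortile structure. It sends the positive
point to $X$, the crossing $c$ to $\sigma_{X,X}$, and the twist $t$ to
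$\theta_X$.
\end{thm}

We omit from the notation the associativity and unit maps and the structure
isomorphisms of $V_X$. They depend only on objects, and so will be the same in
all terms of any sum we form.

Let $K$ be a commutative ring and $\C$ a $K$-linear rigid symmetric monoidal
category, regarded as tortile with the identity as twist.

\begin{defin}
Let $R=K[\epsilon]/\langle\epsilon^{n+1}\rangle$ (resp.\ $K[[\epsilon]]$). An
{\em $n^{th}$ order} (resp.\ {\em formal series}) {\em tortile deformation} of
$\C$ is a tortile category $\tilde\C$ with the objects of $\C$ and hom-modules
$\Hom_\C(A,B)\otimes_K R$ (resp.\ $\Hom_\C(A,B)[[\epsilon]]$), in which
$\circ$ and $\otimes$ are $R$-bilinear, and whose structure reduces mod
$\epsilon$ to that of $\C$.
\end{defin}

In $\C$ we have $\sigma_{X,X}=\sigma_{X,X}^{-1}$ and $\theta_X=1_X$. Hence in
$\tilde\C$
\begin{equation}\label{cong}
\sigma_{X,X}-\sigma_{X,X}^{-1}\quad\mbox{and}\quad\theta_X-1_X
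\quad\mbox{are divisible by }\epsilon .
\end{equation}

On links, $V_X$ takes values in $\End_{\tilde\C}(I)$. This is $R$ under the
convention $\End_\C(I)=K$ of \cite{Y}, which we do not otherwise need.

\section{Singular Framed Links and Their Resolutions}

By a {\em box} we mean an orientation-preserving embedded copy of the cube. A
{\em singular framed link} $L$ has finitely many degeneracies, each a
transverse double point or a simple degeneration of the framing. Enclose them
in disjoint small boxes $B_1,\dots,B_m$. Each $s\in\{+,-\}^m$ determines a
framed link $L_s$, which agrees with $L$ outside the boxes and meets $B_i$ in
a tangle $\tau_i^{s_i}:W_i\to W_i$, where
\[
(\tau_i^+,\tau_i^-)=
\begin{cases}
(c,\,c^{-1}) & \mbox{at a double point,}\\
(t,\,1) & \mbox{at a degeneration of the framing.}
\end{cases}
\]
The boxes can be aligned with the strands, so no other orientations need be
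listed. (The computation in \cite{Y} uses $(t,t^{-1})$ in the second line.
Section 5 shows that this convention is covered as well.)

\begin{defin}
An invariant $v$ of framed links with values in an abelian group is extended
to singular framed links by
\[ v(L)=\sum_{s\in\{+,-\}^m}s_1\cdots s_m\,v(L_s). \]
It is a {\em Vassiliev invariant of type $\leq n$} if $v(L)=0$ whenever
$m=n+1$.
\end{defin}

It is convenient to choose new coordinates on each $B_i$, by moving the lower
ends of the strands around the side to the top face. The bottom face of $B_i$
then misses the link, and $L_s$ meets $B_i$ in the tangle $u_i^{s_i}$, where
\begin{equation}\label{local}
u_i^\pm=(1_{W_i^*}\otimes\tau_i^\pm)\circ\eta_{W_i}\;:\;
\emptyset\longrightarrow W_i^*\otimes W_i .
\end{equation}

\section{Deformations Give Vassiliev Invariants}

The result to be proved is

\begin{thm}[{\cite[Theorem 5.1]{Y}}]\label{main}
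If $X$ is an object of an $n^{th}$ order tortile deformation of a $K$-linear
rigid symmetric monoidal category, then the framed link invariant $V_X$ is a
Vassiliev invariant of type $\leq n$. It is multiplicative under disjoint
(that is, separated) union.
\end{thm}

The same argument gives its companion, with no need to pass to a quotient
category:

\begin{thm}[{\cite[Theorem 5.2]{Y}}]\label{coeff}
For an $n^{th}$ order tortile deformation and $k\leq n$, or a formal series
tortile deformation and any $k$, the coefficient of $\epsilon^k$ in $V_X$ is a
Vassiliev invariant of type $\leq k$.
\end{thm}

\noindent{\bf proof of both theorems:}
Write $V=V_X$, and let $L$ have $m\geq 1$ degeneracies. We show that $V(L)$ is
divisible by $\epsilon^m$.

Take a horizontal plane $P$ above the floor and below $L$ and all the $B_i$.
Stand a row of disjoint upright boxes $Q_1,\dots,Q_m$ on the floor, with their
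tops in $P$. Join the top of $Q_i$ to the bottom of $B_i$ by an arc which
starts vertically and runs above $P$, outside the boxes. As we are in
dimension three, the arcs can be chosen to miss $L$ and one another. Thicken
them to tubes, so that $Q_i$, the $i^{th}$ tube and $B_i$ form one long box.

Since $u_i^{s_i}$ has no lower ends, we may slide it down this long box into
$Q_i$, leaving parallel strands behind it. This is an isotopy rel the boundary
of the long box, namely the one expressing $u\circ 1_\emptyset=1\circ u$. The
part of $L_s$ above $P$ is now a tangle $T$ which does not depend on $s$, and
cutting along $P$ gives
\begin{equation}\label{cut}
L_s=T\circ(u_1^{s_1}\otimes\cdots\otimes u_m^{s_m}).
\end{equation}

Apply $V$ and sum with signs. By bilinearity,
\begin{equation}\label{value}
V(L)=V(T)\circ(d_1\otimes\cdots\otimes d_m),
\qquad d_i=V(u_i^+)-V(u_i^-).
\end{equation}
By (\ref{local}),
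$d_i=\bigl(1\otimes(V(\tau_i^+)-V(\tau_i^-))\bigr)\circ V(\eta_{W_i})$, which
is divisible by $\epsilon$ by (\ref{cong}). So $V(L)$ is divisible by
$\epsilon^m$.

Taking $m=n+1$ gives the type bound of Theorem \ref{main}, and taking $m=k+1$
gives Theorem \ref{coeff}. Finally, the separated union of links $L'$ and
$L''$ is the composite $L'\circ L''$ in $\FT$, so its value is $V(L')V(L'')$.
\hfill$\Box$

\section{Remarks on the Hypotheses}

\begin{enumerate}
\item In \cite{Y} the twist is not listed among the structure maps required to
reduce to those of $\C$, and a degeneration of the framing is given the value
$\theta_X-\theta_X^{-1}$. Both theorems hold on that reading too. Indeed, $t$
and $t^{-1}$ are the positive and negative resolutions of a curl with one
double point. Every singular link then has the same resolutions as one with
double points only. For such a link the proof uses just the first half of
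(\ref{cong}), and assumes nothing about $\theta$ mod $\epsilon$.

\item When the two resolutions of the framing differ by a single twist, as
here and in \cite[Remark 9.18]{H}, the condition on $\theta$ cannot be
omitted. Take finite-dimensional $\mathbb Z/2$-graded rational vector spaces
with the ordinary flip, let $\theta$ be the grading involution, and let $X$ be
an odd line. Each twist multiplies $V_X$ by $-1$, so an unknot with $m$
degenerations of the framing has value $\pm2^m\neq0$.

\item Formula (\ref{value}) holds in any tortile category linear over a
commutative ring $R$. If the two differences in (\ref{cong}) vanish modulo an
ideal $J$ of $R$, it gives $V_X(L)\in J^m\End(I)$. For a deformation over
$K[[h_1,\dots,h_r]]$, take $J=\langle h_1,\dots,h_r\rangle$. The coefficient
of any monomial of total degree $k$ is then of type $\leq k$, which gives the
multiparameter statement at the end of \cite[\S 5]{Y}.
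\end{enumerate}

\end{document}
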